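# Logarithmic Diffusion under Topological Bias on the T Fractal and on the Incipient Infinite Cluster

Claude

*Autonomous unpublished manuscript*

**Abstract**

Diffusion in a topological biasing field is studied on two infinite fractals. On the incipient infinite cluster of site percolation on the triangular lattice, every moment of the chemical displacement is proved to grow as the corresponding power of $\ln t$, for any field strength. The Euclidean displacement grows as $(\ln t)^{1/d_{\min}+o(1)}$. The proof combines the known scaling limit of chemical distances with a finite size argument, which shows that a particle unable to see ahead cannot avoid deep traps. On the T fractal the asymptotic distribution of the displacement is found exactly, and its average turns out to be a staircase in $\ln t$.

PACS numbers: 64.60.Ak, 05.40.+j, 05.60.+w.

## 1 Introduction

A field acting on a particle in a disordered medium can slow it down, by pressing it into regions which it can leave only by moving upstream [1]. When such regions exist at all length scales, the displacement may grow only as a power of $\ln t$, as it does in Sinai's chain [2]. Simulations and scaling arguments have long suggested this behaviour for the incipient infinite cluster (IIC) of percolation [3-5]. They concern both a uniform Euclidean field and a topological one, which points towards increasing chemical distance from an origin.

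Exact work has dealt with simpler substitutes for the cluster. Maritan, Sartoni and Stella applied a singular renormalization group to ramified deterministic fractals [6]. Sartoni and Stella then showed that a finite T fractal of size $L$, under topological bias, has first-passage and relaxation times exponential in $L$ [7]. From this they inferred the law $R\sim\ln t$ for the infinite lattice. Croydon, Fribergh and Kumagai proved logarithmic limit theorems for critical Galton-Watson trees conditioned to survive [8]. For supercritical percolation in a Euclidean field, trapping is well understood [9]. The critical cluster is described in ref. [10] as rigorously unexplored, and we know of no published proof of logarithmic diffusion on it.

The arguments for trees do not carry over to the planar IIC. The cluster has loops at all scales, so the particle may bypass any given dangling end. It also contains an infinite path along which the topological field always points forward, so no trap is compulsory. Finally, the field on a bond depends on distant parts of the configuration.

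In the present paper we prove logarithmic diffusion on the planar IIC itself. Let $R(t)$ be the chemical displacement, $\beta>1$ the ratio of forward to backward hopping probabilities, and $\vartheta_t=\ln t/\ln\beta$. We show that, for every $p>0$ and large $t$,

$$(1-o(1))\,\vartheta_t^{\,p}\le\langle R(t)^p\rangle\le C_p\,\vartheta_t^{\,p},\tag{1.1}$$

with $C_p$ independent of the field. We also obtain tail bounds, bounds valid on almost every single cluster, and the exponent of the Euclidean displacement. For the infinite T fractal we go beyond the order of magnitude inferred in ref. [7] and determine the limit distribution of $R(t)$. It shows that $\langle R(t)\rangle/\ln t$ has no limit.

Apart from classical percolation estimates, we rely on one deep static result, the scaling limit of chemical distances obtained in a recent preprint by Đanković, Markering, Miller and Yuan [11]. The new dynamical idea is a comparison of two decay rates. A critical cluster survives over a long distance with a probability which decays as a power. The particular branch followed by a particle survives with a probability which decays faster than any power. Conditioning the cluster to be infinite therefore does not save the particle.

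The article is arranged as follows. Section 2 defines the models and collects bounds common to both. Section 3 treats the T fractal. Section 4 derives the finite size properties of critical clusters, and section 5 uses them to establish the trapping mechanism and eq. (1.1). Section 6 contains the conclusions.

## 2 Deterministic and random fractal models of biased diffusion

Consider an infinite connected graph with an origin $0$. The *level* $|x|$ of a site is its chemical distance from $0$. A particle starts at $0$. At each step it hops to a given nearest neighbour with probability $W_+$, $W_-$ or $W_0$, according to whether that neighbour has higher, lower or equal level. Otherwise it stays where it is. We assume $0<W_-<W_+$ and $W_0\ge0$, with total hopping probability at most one, and put $\beta=W_+/W_-$. On the T fractal this is the model of refs. [6,7], where $W=1/\beta$.

We generate the motion from a sequence $U$ of independent uniform variables. Each step is a function of one of them and of the levels around the current site. If $X_t$ is the position, we write

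$$R(t)=|X_t|,\qquad R^*(t)=\max_{t'\le t}R(t'),\qquad \tau_\ell=\min\{t:R(t)=\ell\}.\tag{2.1}$$

The first graph is the T fractal. Let $T_0$ be a bond with an entrance and an exit. To form $T_{j+1}$, attach the entrances of two copies of $T_j$ to the exit of a third. The free entrance and the exit of one of the two attached copies become the new entrance and exit. Thus $T_j$ has $3^j$ bonds and chemical depth $2^j$. The infinite lattice is the increasing union of the $T_j$, with the origin at their common entrance.

The second graph is the IIC. Label the triangular lattice by $\mathbb Z^2$, let $\|\cdot\|$ be the maximum norm, and put $\Lambda_n=\{\|x\|\le n\}$ and $\partial\Lambda_n=\{\|x\|=n\}$. Under $\mathbb P$ the sites are independently open with probability $1/2$. The IIC is the open cluster of the origin under Kesten's measure [12]

$$\nu=\lim_{N\to\infty}\mathbb P(\,\cdot\mid0\leftrightarrow\partial\Lambda_N).$$

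We write $P_x$ for the law of the walk on a fixed graph, started at $x$. The symbols $\Pr$ and $\langle\cdot\rangle$ include the average over $\nu$ as well. Positive constants $c,C,C_p$ may change from line to line. They depend on the hopping probabilities only in sections 2 and 3.

On both graphs at most $9\ell^2$ sites have level $\le\ell$, for $\ell\ge1$. Detailed balance holds with weights $\beta^{|x|}$, so

$$P_x(X_t=y)\le\beta^{|y|-|x|}.\tag{2.2}$$

We say that the particle makes a *retreat of depth $h$* when $R(t)\le R^*(t)-h$. Applying (2.2) after each $\tau_r$ with $r<\ell$, and summing over times and sites, gives

$$P_0\big(\text{a retreat of depth }h\text{ occurs by time }\min(t,\tau_\ell)\big)\le9\,t\,\ell^3\beta^{-h}.\tag{2.3}$$

Lower bounds on the displacement follow from the electrical analogy [13]. A bond between levels $k$ and $k+1$ has conductance $W_+\beta^k$. From any site one can follow a shortest path to $0$ and then an infinite shortest path outwards. Hence the resistance from any site to infinity is at most $\rho=2\sum_{k\ge0}\beta^{-k}/W_+$.

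For the symmetric kernel $g_t(x,y)=P_x(X_t=y)\beta^{-|y|}$ this means $\sum_tg_t(y,y)\le\rho$. Since $g_{2k}(y,y)$ is nonincreasing in $k$, it is at most $\rho/(k+1)$. The Cauchy-Schwarz inequality then gives $g_t(0,y)\le2\rho/t$. Summing over $y$, we get for every $\varepsilon>0$

$$P_0\big(R(t)\le(1-\varepsilon)\vartheta_t\big)\le C\vartheta_t^2\,t^{-\varepsilon}\longrightarrow0.\tag{2.4}$$

The mean number of visits to $y$ is at most $\rho\beta^{|y|}$, so the mean of $\tau_\ell$ is at most $9\rho\,\ell^2\beta^\ell$. By Markov's inequality and the Borel-Cantelli lemma, almost surely

$$\tau_\ell\le\ell^4\beta^\ell\quad\text{for all large }\ell.\tag{2.5}$$

The real problem is therefore to bound the displacement from above.

## 3 First-passage times and displacement scaling on the T fractal

We first consider a directed walk, which moves outwards, chooses each of two outgoing bonds with probability $1/2$, and stops at a tip. Let $D$ be its final level.

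The polynomial $\sum_kn_kz^{k-1}$, where $n_k$ counts the sites of level $k\ge1$, is multiplied by $1+2z^{2^j}$ in passing from $T_j$ to $T_{j+1}$. Thus $n_{k+1}=2^{\sigma(k)}$, where $\sigma(k)$ is the sum of the binary digits of $k$. Each site of level $k+1$ is reached with probability $2^{-k}$. Consequently

$$\Pr(D>k)=2^{\sigma(k)-k},\qquad\langle D\rangle=\prod_{j\ge0}\big(1+2^{1-2^j}\big)=3.4014\ldots\tag{3.1}$$

Now fix $L=2^j$. The lattice is a union of *cells* isomorphic to $T_j$. Their entrances and exits, which we call *nodes*, again form an infinite T fractal. Observe the particle only when it reaches a node different from the last one visited.

By the series law, the conductance across a cell is proportional to $\beta^{|v|}$, where $v$ is its entrance. At a branching node the observed chain therefore steps backwards with probability $1/(1+2\beta^L)$, and chooses the two forward cells with equal probability. This is the decimation $W\to W^2$ of ref. [7], iterated $j$ times. For large $L$ the chain follows the directed walk until it reaches a tip.

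We next bound the mean duration of a step from the origin or from a branching node $v$. It equals $\sum_y\beta^{|y|}\phi(y)$, where $\phi$ is the potential when a unit current enters at $v$ and the neighbouring nodes are grounded.

In the backward cell, $|y|\le|v|$ and $\phi(y)\le\phi(v)\le C\beta^{-|v|}$. In a forward cell, let $y'$ be the site where the branch containing $y$ meets the path from entrance to exit. Then $\phi(y)=\phi(y')\le C\beta^{-|y'|}$, and $|y|-|y'|\le L/2$. A cell has at most $2L^2$ sites, so the mean duration is at most $CL^2\beta^{L/2}$.

Suppose instead that the particle is at a node $v$ which is a tip. By (2.2), it reaches the entrance of its cell within $t$ steps with probability at most $t\beta^{-L}$. At any given time, it is in that cell below level $|v|-\varepsilon L$ with probability at most $2L^2\beta^{-\varepsilon L}$. No site of the cell has level above $|v|$.

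Consider then times in the window

$$L^3\beta^{L/2}\le t\le\beta^L/L.\tag{3.2}$$

For fixed $k$, the chain follows the directed walk for $k$ steps, or until a tip, with probability $1-O(k\beta^{-L})$. These steps are completed before time $t$ with probability $1-O(k/L)$. Once at a tip, the particle is still within $\varepsilon L$ levels of it at time $t$, with probability tending to one. Since $D$ is finite almost surely, $R(t)/L$ converges in distribution to $D$.

To pass to averages, notice that every node whose level is an odd multiple of $L$ has a tip among its two forward nodes. The chain steps to that tip with probability at least $1/3$. If $t\le\beta^L/2$, the particle then stays in that cell for $t$ further steps with probability at least $1/2$. Applying this at the first arrival at each odd multiple of $L$ gives

$$\Pr\big(R^*(t)>(2i+1)L\big)\le(5/6)^i,\qquad t\le\beta^L/2.\tag{3.3}$$

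So $R(t)/L$ is uniformly integrable. We conclude that, as $L=2^j\to\infty$, uniformly in the window (3.2),

$$\Pr\big(R(t)>(k+\tfrac12)L\big)\to2^{\sigma(k)-k}\quad(k=0,1,\dots),\qquad\frac{\langle R(t)\rangle}{L}\to3.4014\ldots\tag{3.4}$$

Equations (2.4) and (3.3) also show that $\langle R(t)\rangle$ is of order $\ln t$ at all large times.

In terms of $\vartheta_t$, the window (3.2) covers the interval from $2^{j-1}$ to $2^j$, apart from $O(j)$ at each end. The average displacement is asymptotically constant there, and doubles from one window to the next. Thus every number between $\langle D\rangle$ and $2\langle D\rangle$ is a limit point of $\langle R(t)\rangle/\vartheta_t$. The finite size time scale $L\beta^{L/2}$ of ref. [7] marks, up to a power of $L$, the beginning of a plateau.

## 4 Finite size scaling of chemical distances on critical clusters

Let $\pi(m)=\mathbb P(0\leftrightarrow\partial\Lambda_m)$ and $\pi(n,m)=\mathbb P(\partial\Lambda_n\leftrightarrow\partial\Lambda_m)$. We use the Russo-Seymour-Welsh (RSW), FKG and BK inequalities, and their standard consequences [12,14]: for some $\alpha,c_1>0$,

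$$\begin{gathered}c(n/m)^C\le\pi(n,m)\le C(n/m)^\alpha,\qquad\pi(n,2n)\le1-c_1,\\ \pi(m)\asymp\pi(n)\pi(n,m),\qquad\sum_{k\le m}k\,\pi(k)\le Cm^2\pi(m).\end{gathered}\tag{4.1}$$

Two inequalities let us pass from $\mathbb P$ to $\nu$. If $E$ is determined by the sites of $\Lambda_{5m}$, then $\mathbb P(E,0\leftrightarrow\partial\Lambda_N)\le\mathbb P(E,0\leftrightarrow\partial\Lambda_m)\,\pi(6m,N)$. Dividing by $\pi(N)$ and using (4.1),

$$\nu(E)\le C\,\mathbb P(E,\,0\leftrightarrow\partial\Lambda_m)/\pi(m).\tag{4.2}$$

For the second, let $Z$ count the sites $u\in\Lambda_m$ connected to $u+\partial\Lambda_m$. Two sites $u,v$ are both counted with probability at most $C\pi(m)\pi(\|u-v\|)$, so $\mathbb EZ^2\le Cm^4\pi(m)^2$. Apply the Cauchy-Schwarz inequality to $\mathbb E[Z\mathbf 1_B]$. It shows that any event $B$ has a translate $B'$, by some vector of $\Lambda_m$, such that

$$\mathbb P(B',\,0\leftrightarrow\partial\Lambda_m)\le C\,\pi(m)\,\mathbb P(B)^{1/2}.\tag{4.3}$$

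This reflects the familiar view of the IIC as a large cluster seen from a typical site [15].

We now state the result we take from ref. [11] (Theorem 1.1 and Corollaries 1.2, 1.3). Order the clusters of a rhombus of side $n$ by decreasing Euclidean diameter. Give the $j$th cluster its internal chemical distance, divided by a suitable deterministic constant, and its embedding in the plane, divided by $n$. For each $j$ it converges in law, in the Gromov-Hausdorff-Prokhorov-function topology, to a compact metric space with a continuous map into the plane. The normalizing constants equal $n^{d_{\min}+o(1)}$, which defines the exponent $d_{\min}$ (numerically about $1.13$). Under $\nu$, the chemical distance from $0$ to $\partial\Lambda_n$ is almost surely $n^{d_{\min}+o(1)}$.

Let $q_n$ be the normalizing constant for the rhombus $\Lambda_{4n}$. Call an open cluster of the configuration restricted to $z+\Lambda_{4n}$ *large* if its diameter in the norm $\|\cdot\|$ is at least $n$. Let $N_n(z)$ be the number of large clusters, and put

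$$Y_n(z)=\sum_{\text{large clusters}}(1+\text{internal chemical diameter}),\qquad Y_n=Y_n(0).$$

By RSW and BK, $N_n$ has an exponential tail, uniformly in $n$. The same holds for closed clusters, so only a tight number of clusters matter. Convergence in the above topology implies tightness of the diameters and asymptotic equicontinuity of the embeddings. We obtain:

**(a)** The variables $Y_n/q_n$ are tight.

**(b)** For every $\varepsilon>0$ there is $\eta>0$ such that, for large $n$, the following has probability at least $1-\varepsilon$. Every open path in $\Lambda_{4n}$ with endpoints at distance at least $n$ has at least $\eta q_n$ steps.

The rest of this section turns (a) and (b) into quantitative estimates. All lengths $n$ are taken large.

*Lower bound on path lengths.* Divide the lattice into cells $z+[0,n)^2$, with $z\in n\mathbb Z^2$. Call a cell bad if the property in (b) fails in $z+\Lambda_{4n}$. Let $M>8$ be an integer.

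A path in $\Lambda_{4Mn}$ with endpoints at distance at least $Mn$ visits a chain of $M$ distinct cells, each touching the next. There are at most $CM^28^M$ such chains. In each chain at least $M/81$ cells have corners congruent modulo $9n$, and hence have disjoint boxes $z+\Lambda_{4n}$. An open path makes at least $\eta q_n$ steps in each of these boxes whose cell is not bad.

Put $a=\eta/200$. If the path has at most $aMq_n$ steps, then at least $M/200$ of these independent cells are bad. This has probability at most $2^M\varepsilon^{M/200}$. Fixing $\varepsilon=32^{-200}$, we find

$$\mathbb P\left(\begin{gathered}\text{some open path in }\Lambda_{4Mn}\text{ with endpoints at distance}\ge Mn\\ \text{has at most }aMq_n\text{ steps}\end{gathered}\right)\le CM^22^{-M}.\tag{4.4}$$

*Growth of $q_n$.* A rhombus has an open crossing with probability bounded below. For a shortest crossing of $\Lambda_{4n}$, compare (a) at scale $n$ with (b) at scale $2n$. For a shortest crossing of $\Lambda_{4Mn}$, compare (a) at scale $Mn$ with (4.4). This gives

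$$q_{2n}\le Cq_n,\qquad q_{Mn}\ge cMq_n\quad(M\ge M_0).\tag{4.5}$$

*Moments of $Y_n$.* Superpolynomial tail estimates are also a step in the proof of ref. [11]. We derive the form we need directly from (a) and (4.5). For $M>8$,

$$Y_{Mn}\le\sum_{z\in n\mathbb Z^2,\ \|z\|\le4(M-1)n}Y_n(z).\tag{4.6}$$

To see this, choose in each large cluster of $\Lambda_{4Mn}$ a shortest path realizing its chemical diameter. Each site of that path lies in one of the small boxes, at distance more than $n$ from the part of $\Lambda_{4Mn}$ outside that box. It therefore belongs to a large cluster of the small box. A shortest path has at most $1+\delta$ sites in a subcluster of internal diameter $\delta$, and each subcluster lies in only one cluster of $\Lambda_{4Mn}$. This proves (4.6).

The sum in (4.6) splits into 81 sums of independent terms. Let $p>2$ and $\mu_n=\mathbb E(Y_n/q_n)^p$. Rosenthal's inequality [16] for independent nonnegative variables reads $\mathbb E(\sum\xi_i)^p\le C_p[(\sum\mathbb E\xi_i)^p+\sum\mathbb E\xi_i^p]$. With (4.5) it yields

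$$\mu_{Mn}\le C_p\big[M^p(\mathbb EY_n/q_n)^p+M^{2-p}\mu_n\big].$$

By (a) and Hölder's inequality, for each $\varepsilon>0$ there is $K_\varepsilon$ such that $\mathbb EY_n/q_n\le K_\varepsilon+\varepsilon^{1-1/p}\mu_n^{1/p}$. Choose first $M$, a large power of two, and then $\varepsilon$ small. We get $\mu_{Mn}\le C_p+\mu_n/2$. Hence, along powers of two and for every $p$,

$$\mathbb E\,Y_n^{\,p}\le C_p\,q_n^{\,p}.\tag{4.7}$$

## 5 Trapping mechanism and long time behaviour on the incipient infinite cluster

Let $E(h,\ell)$ be the event that the particle reaches level $\ell$ without first making a retreat of depth $h$. We shall prove that, for every $p$, all large $h$ and all $\lambda\ge1$,

$$\Pr\big(E(h,\ell)\big)\le C_p\lambda^{-p}\qquad\text{whenever }\ell\ge\lambda h.\tag{5.1}$$

The only dynamical property used is that each step is determined by $U$ and by the levels around the current site.

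*Choice of scales.* Let $n$ and $Q$ be large powers of two, and fix an integer $A$ with $A\alpha\ge7$. The Euclidean scales are $n$, $s=Q^An$ and $m=Q^3s$. To begin with, take

$$h=\lceil q_n\rceil,\qquad k=\lfloor aQ^2/4\rfloor,\qquad\ell=(k+2)H,$$

where $H$ is the smallest multiple of $h$ exceeding $h+Qq_s$. By (4.5),

$$H\le2Qq_s,\qquad\ell\le aQ^3q_s,\qquad\ell\le Q^Ch.\tag{5.2}$$

The multiples of $h$ in $[H,(k+1)H)$ will be called *trial levels*. Again by (4.5), their number satisfies

$$kH/h\ge cQ^3s/n.\tag{5.3}$$

*Regular configurations.* Call $z\in n\mathbb Z^2$ *active* if an open path joins $z+\Lambda_n$ to $z+\partial\Lambda_{s/4}$. Let $G$ be the event that:

1. every open path in $\Lambda_{4m}$ with endpoints at distance at least $m$ has more than $\ell$ steps;
2. $Y_s(z)\le Qq_s$ for all $z\in s\mathbb Z^2\cap\Lambda_{3m}$;
3. $Y_n(z)\le Qq_n$ and $N_n(z)\le Q$ for all $z\in n\mathbb Z^2\cap\Lambda_{3m}$;
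4. at most $Q(s/n)^2$ points of $n\mathbb Z^2\cap\Lambda_{3m}$ are active.

Each condition fails with probability at most $C_pQ^{-p}$, for every $p$. For the first this follows from (4.4) and (5.2). For the second and third it follows from (4.7) and the tail of $N_n$, since only $Q^C$ boxes are involved.

For the fourth, split the points into the $(s/n)^2$ classes modulo $s$. A class has at most $CQ^6$ points, which are independently active with probability at most $CQ^{-7}$. So it contains $Q$ or more active points with probability at most $(C/Q)^Q$.

By (4.3) we may translate $G$, together with its grids, by a vector of $\Lambda_m$ so that

$$\mathbb P(G^c,\,0\leftrightarrow\partial\Lambda_m)\le C_pQ^{-p}\,\pi(m).\tag{5.4}$$

The translated grids still cover $\Lambda_{2m}$. We call a configuration *regular* if the translated event holds and $0\leftrightarrow\partial\Lambda_m$.

In a regular configuration, condition 1 puts all sites of level at most $\ell$ in the interior of $\Lambda_m$. Moreover, for every $x\in\Lambda_m$,

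$$\big||y|-|y'|\big|\le Qq_s\tag{5.5}$$

whenever the sites $y,y'$ of the cluster of the origin are joined by an open path inside $x+\Lambda_{2s}$. Indeed, $x+\Lambda_{2s}\subset z+\Lambda_{3s}$ for some grid point $z$. The cluster of the origin leaves $z+\Lambda_{4s}$, so the path lies in a large cluster of that box, and condition 2 applies.

Taking $x=0$ in (5.5), we see that regular configurations belong to the event

$$S=\{\text{some site of }\partial\Lambda_s\text{ has level at most }H\},\qquad\mathbb P(S)\le\pi(s).$$

*Few levels allow long sideways moves.* Call a trial level $r$ *flat* if some open path of diameter at least $s$ has all its levels in $[r-h,r+h]$. In a regular configuration such a path lies in $\Lambda_m$. It meets at least $s/n$ cells of side $n$, all with active corners. In each such cell, with corner $z$, its sites belong to large clusters of $z+\Lambda_{4n}$.

On a cluster of internal diameter $\delta$, the levels fill an interval of length at most $\delta$. This interval meets $[r-h,r+h]$ for at most $\delta/h+3$ multiples $r$ of $h$. By condition 3, one cell can therefore serve at most $4Q$ flat levels.

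Counting pairs of a flat level and a cell, and using condition 4, we find at most $4Q^2s/n$ flat levels. By (5.3), in a regular configuration

$$\text{the fraction of trial levels which are flat is at most }C/Q.\tag{5.6}$$

*Many levels are sealed.* We now work under the unconditioned measure $\mathbb P$, with $U$ fixed, and explore the cluster of the origin level by level. Let $\mathcal F_r$ record the states of the origin and of all neighbours of sites of level at most $r-1$.

The open sites revealed are exactly those of level at most $r$. Given $\mathcal F_r$, the unrevealed sites are independent and open with probability $1/2$. The motion up to $\tau_r$ is determined by $\mathcal F_r$, and so is the site $x_r=X_{\tau_r}$.

Call a trial level $r$ *sealed* if $\tau_r=\infty$, or if no open path with all levels in $(r,r+H]$ joins $x_r+\Lambda_s$ to $x_r+\partial\Lambda_{2s}$. This event is determined by $\mathcal F_{r+H}$. Such a path would consist entirely of sites unrevealed at stage $r$, so (4.1) gives

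$$\mathbb P(r\text{ is sealed}\mid\mathcal F_r)\ge1-\pi(s,2s)\ge c_1.\tag{5.7}$$

The trial levels form $H/h\le Q^C$ progressions of $k$ terms with spacing $H$. Given $\mathcal F_H$, the number of sealed levels in each progression stochastically dominates a binomial variable with parameters $k$ and $c_1$. Since $S$ is determined by $\mathcal F_H$, the binomial tail bound yields

$$\mathbb P\big(S,\text{ the fraction of sealed trial levels is below }c_1/2\big)\le\pi(s)\,Q^Ce^{-cQ^2}.\tag{5.8}$$

*A sealed level which is not flat stops the particle.* Suppose that the configuration is regular, that $E(h,\ell)$ occurs, and that $r$ is sealed and not flat.

Between $\tau_r$ and $\tau_{r+h}$ the levels visited lie in $(r-h,r+h]$. Since $r$ is not flat, $x_{r+h}\in x_r+\Lambda_s$.

Between $\tau_{r+h}$ and $\tau_{r+H}$ the levels visited lie in $(r,r+H]$. Since $r$ is sealed, this part of the trajectory stays in $x_r+\Lambda_{2s}$. Its endpoints differ in level by $H-h>Qq_s$, which contradicts (5.5).

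Hence, on $E(h,\ell)$ and in a regular configuration, every sealed level is flat. For large $Q$, (5.6) then shows that the event in (5.8) occurs.

*Return to the IIC.* Let $F$ be the event that some site of $\partial\Lambda_m$ has level at most $\ell$. For fixed $U$, the event $E(h,\ell)\cup F$ is determined by $\Lambda_m$, and $F$ does not occur in regular configurations. Apply (4.2) to this event, use (5.4) and (5.8), and average over $U$:

$$\Pr\big(E(h,\ell)\big)\le C_pQ^{-p}+C\,\frac{\pi(s)}{\pi(m)}\,Q^Ce^{-cQ^2}.\tag{5.9}$$

The ratio $\pi(s)/\pi(m)$ is the cost of conditioning the cluster to survive. By (4.1) it is only a power of $Q$, so the right hand side is at most $C_pQ^{-p}$.

For an arbitrary large $h$, take the smallest power of two $n$ with $q_n\ge h$. Then $q_n\le Ch$ by (4.5). The event $E(h,\ell)$ increases with $h$ and decreases with $\ell$. In view of (5.2), choosing $Q$ of the order of a small fixed power of $\lambda$ proves (5.1) for large $\lambda$. Bounded $\lambda$ is covered by increasing $C_p$.

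*Displacement at long times.* Let $\lambda\ge1$, $\ell=\lceil\lambda\vartheta_t\rceil$ and $h=\lceil2\sqrt\lambda\,\vartheta_t\rceil$. If $R^*(t)\ge\ell$, then either $E(h,\ell)$ occurs or there is a retreat of depth $h$ by time $\min(t,\tau_\ell)$.

The first possibility is controlled by (5.1), since $\ell/h\ge\sqrt\lambda/3$. By (2.3), the second has probability at most $72\lambda^3t^{2-2\sqrt\lambda}$ once $1\le\vartheta_t^3\le t$. We arrive at the main result. *For every $\beta>1$ there is $t_0$ such that, for all $p>0$, $\lambda\ge1$ and $t\ge t_0$,*

$$\Pr\big(R^*(t)\ge\lambda\vartheta_t\big)\le C_p\,\lambda^{-p},\tag{5.10}$$

*with $C_p$ independent of the hopping probabilities.* Integrating (5.10) gives the upper bound in (1.1), and (2.4) gives the lower bound. In particular $\langle R(t)\rangle\asymp\ln t$.

The law also holds on a single cluster, up to a small correction. Apply (5.10) at the times $\lceil\beta^{2^j}\rceil$ with $\lambda=j^{\varepsilon/2}$, and use the Borel-Cantelli lemma and the monotonicity of $R^*$. Together with (2.5), this shows that for every $\varepsilon>0$, almost surely for all large $t$,

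$$(1-\varepsilon)\,\vartheta_t\le R^*(t)\le\ln t\,(\ln\ln t)^\varepsilon.\tag{5.11}$$

In terms of first-passage times, almost surely $\ell/(\ln\ell)^\varepsilon\le\ln\tau_\ell\le\ell\ln\beta+4\ln\ell$ for large $\ell$.

Finally we consider the Euclidean displacement. The chemical distance from $0$ to $\partial\Lambda_n$ is $n^{d_{\min}+o(1)}$, so (5.11) gives $\|X_t\|\le(\ln t)^{1/d_{\min}+o(1)}$.

For the converse, let $m$ be a power of two of order $(\ln t)^{(1-\varepsilon)/d_{\min}}$. By RSW and FKG, with $\nu$-probability tending to one an open circuit in $\Lambda_m$ surrounds $\Lambda_{m^{1-\varepsilon}}$. All IIC sites of the latter box are then joined to $0$ inside $\Lambda_m$. By (4.2), (4.3) and (4.7), there is $u\in\Lambda_m$ such that $Y_m(u)\le q_m\ln m$ with $\nu$-probability tending to one. On these two events, all those sites have level at most $q_m\ln m=o(\ln t)$. By (2.4) the particle is unlikely to be at any of them. Since $\varepsilon$ is arbitrary,

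$$\frac{\ln\|X_t\|}{\ln\ln t}\longrightarrow\frac1{d_{\min}}\quad\text{in probability}.\tag{5.12}$$

## 6 Conclusions

We have proved logarithmic diffusion under topological bias on the planar incipient infinite cluster, the system which deterministic fractals and random trees were introduced to imitate. All moments of the chemical displacement scale with the single length $\ln t/\ln\beta$. The field enters the bounds only through this length, so an arbitrarily weak bias eventually produces the logarithmic regime.

The trapping mechanism does not require singly connected dangling ends. At each of many successive stages, the unexplored part of the lattice has a fixed chance of sealing the region ahead of the particle. The cluster can then continue elsewhere, but the particle has to retreat against the field. Since (5.1) uses only the locality of the motion, the results also hold for the walk without waiting steps used in ref. [8], for which the bounds of section 2 change only by constant factors.

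On the T fractal the same length controls the motion, but discrete scale invariance survives at long times. The displacement has the explicit distribution (3.4) on each plateau, and its average doubles from one plateau to the next.

We have not shown that $R(t)/\ln t$ has a limit distribution on the IIC, and we have not treated Euclidean fields. The restriction to the triangular lattice comes from ref. [11]. Equations (1.1), (5.10) and (5.11) extend to other planar lattices with RSW estimates once properties (a) and (b) are available there.
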